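\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On strongly regular graphs attaining the absolute bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the primitive strongly regular graphs on $v$ vertices that have a nontrivial eigenvalue of multiplicity $g$ with $v\ge g(g+1)/2$. Up to complements, they are the triangular graphs, the Clebsch graph, the block graph of the Witt design $S(4,7,23)$, and the graphs arising from $d(d+1)/2$ equiangular lines in $\R^d$. It follows that the graph with parameters $(253,112,36,60)$ is unique, and that infinitely many feasible parameter sets are not realized. We also obtain a divisibility condition for graphs close to the bound, and prove that every graph with the parameters of the second subconstituent of a triangle-free Krein graph is such a subconstituent.
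\end{abstract}
{\bf Keywords:} strongly regular graph, absolute bound, Norton algebra, tight design, Krein graph\\
{\bf AMS subject classification.} 05E30, 05C50, 05B05, 52C35

\section{Introduction}

A graph $\Gamma=(V,E)$ is strongly regular with parameters $(v,k,\lambda,\mu)$ if it has $v$ vertices, is neither complete nor edgeless, and its adjacency matrix $A$ satisfies
$$
A^2=kI+\lambda A+\mu(J-I-A),
$$
where $J$ is the all-ones matrix. It is primitive if both $\Gamma$ and its complement are connected. In that case $A$ has two eigenvalues $r>0$ and $-m<-1$ besides $k$, and we call them nontrivial. They are determined by
$$
r-m=\lambda-\mu,\qquad rm=k-\mu,
$$
and they are integers unless both have multiplicity $(v-1)/2$. We refer to~\cite{BvM} for these facts.

Let $g$ be the multiplicity of a nontrivial eigenvalue. One of the basic necessary conditions for the existence of $\Gamma$ is the absolute bound $v\le g(g+3)/2$ of Delsarte, Goethals and Seidel~\cite{DGS}. Neumaier~\cite{N} showed that
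\begin{equation}\label{abs}
v\le \frac{g(g+1)}2
\end{equation}
unless the corresponding Krein parameter vanishes. The graphs for which it vanishes were studied by Cameron, Goethals and Seidel~\cite{CGS1}.

It is natural to expect that a graph for which such a dimension bound is tight carries some hidden structure. Bondarenko and Radchenko~\cite{BR} confirmed this for graphs with $\lambda=1$ whose negative eigenvalue has multiplicity $k$. They used the Euclidean representation to put a vector space structure on the vertex set, and a Diophantine equation then left only three graphs. For the general bound~\eqref{abs} much less has been known. The closest result that we know of is the classification in~\cite{BBXYZ} of spherical two-distance sets that are designs of harmonic indices $4$, $2$ and $1$; there the fourth moments are assumed to be isotropic. Even the parameter sets $(351,140,73,44)$ and $(703,182,81,35)$, for which equality holds in~\eqref{abs}, were excluded only recently, by Liao and Yu~\cite{LY}, with certificates for multipoint semidefinite programs.

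Our main result treats all parameters at once.

\begin{theorem}\label{main}
Let $\Gamma$ be a primitive strongly regular graph with a nontrivial eigenvalue of multiplicity $g$, and suppose that $v\ge g(g+1)/2$. Then, after possibly passing to the complement, one of the following holds.
\begin{itemize}
\item[(i)] $\Gamma$ is the triangular graph $T(g+1)$.
\item[(ii)] $\Gamma$ is the block graph of the Witt design $S(4,7,23)$, with parameters $(253,140,87,65)$ and $g=22$.
\item[(iii)] $\Gamma$ is the Clebsch graph, with parameters $(16,10,6,6)$ and $g=5$.
\item[(iv)] $\Gamma$ arises from $d(d+1)/2$ equiangular lines in $\R^d$, where either $d=g$ and $v=g(g+1)/2$, or $d=g+1$ and $v=g(g+3)/2$. Unless $\Gamma$ is the pentagon, $d+2$ is the square of an odd integer.
\end{itemize}
\end{theorem}

In (iv) the vertices are unit vectors on all of the lines, or on all but one of them, and adjacency is given by the sign of the inner product. The Chang, Schl\"afli and McLaughlin graphs are of this kind. Whether such lines exist for some $d>23$ is the classical problem on equality in Gerzon's bound (see~\cite{BMV,Xu}), and we do not settle it. Theorem~\ref{main} says that no other source of examples remains.

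\begin{corollary}\label{cor}
\begin{itemize}
\item[(a)] There is exactly one strongly regular graph with parameters $(253,112,36,60)$.
\item[(b)] Let $m\ge4$ and $R=m(m-1)$. There is no strongly regular graph with
\begin{align*}
v&=(2R-1)(4R-1), & k&=2(m-1)(2m+1)(R-1),\\
\lambda&=(2m^2+m-3)(R-1)-m, & \mu&=(2m^2-m-2)(R-1).
\end{align*}
\end{itemize}
\end{corollary}

We are not aware of an earlier proof of (a). The parameters in (b) have integral multiplicities and satisfy the Krein conditions and~\eqref{abs}. The first of them is $(1081,594,359,286)$, while $m=2$ and $m=3$ give $T(7)$ and the graph in (ii). This is only one of the families that Theorem~\ref{main} excludes. The theorem also rules out $(1275,546,281,198)$, for instance, and the two sets from~\cite{LY} mentioned above.

The proof rests on a formula for the fourth moments of the Euclidean representation, derived in Section~2. The case of a vanishing Krein parameter is elementary and is treated in Section~3. In Section~4 we show that in the remaining case, if the vectors are not equiangular, the Norton algebra of the eigenspace becomes associative after a unit is adjoined. Its primitive idempotents are then the points of a $4$-design whose blocks are the vertices of $\Gamma$. Finally, we apply the classification of tight $4$-designs~\cite{Ito,EIN,Bre}.

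The same formula gives a new feasibility condition below the bound.

\begin{theorem}\label{div}
Let $\Gamma$ be a primitive strongly regular graph with integral nontrivial eigenvalues $r>0$ and $-m$, and let $g$ be the multiplicity of $r$. If $v\ge g(g-1)/2+2$, then
$$
\binom m2(r+m)\bigl(m(m-1)g-k-m\bigr)
$$
is an integer multiple of $v-2k-2m$.
\end{theorem}

For example, the parameters $(550,162,75,36)$ have $r=42$, $m=3$ and $g=33$, and $4455$ is not a multiple of $220$. This recovers a third exclusion from~\cite{LY}.

Our last result concerns the triangle-free counterpart of the family in~\cite{BR}. A \emph{Krein graph} $\mathrm{Kr}(n)$ is a strongly regular graph with parameters
$$
((n^2+3n)^2,\ n(n^2+3n+1),\ 0,\ n(n+1)).
$$
By~\cite{CGS1}, its second subconstituent, that is, the graph induced on the non-neighbors of a vertex, is strongly regular with parameters
\begin{equation}\label{sub}
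((n^2+2n-1)(n^2+3n+1),\ n^2(n+2),\ 0,\ n^2).
\end{equation}
The converse was known under the additional assumption that the graph comes from a quasi-symmetric design; see~\cite{Chen}. We remove this assumption.

\begin{theorem}\label{krein}
For every $n\ge2$, each strongly regular graph with parameters~\eqref{sub} is a second subconstituent of a Krein graph $\mathrm{Kr}(n)$.
\end{theorem}

Since $\mathrm{Kr}(3)$ does not exist~\cite{GM}, neither does a graph with parameters $(266,45,0,9)$. This case was recently settled by Akiyama~\cite{Ak}, who gave a computer-formalized proof that also passes through $\mathrm{Kr}(3)$. Theorem~\ref{krein} does not decide for which $n$ a Krein graph exists. Its proof again recovers a design from commuting operators, which we construct in Section~5. The three theorems are proved in Section~6.

\section{Euclidean representation}

In Sections 2--4, $\Gamma$ is a primitive strongly regular graph with integral nontrivial eigenvalues $r\ge1$ and $-m\le-2$, and $g$ is the multiplicity of $r$. Put
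\begin{gather*}
P=r+m,\qquad R=m(m-1),\qquad a=2m-1,\\
\sigma=\frac{k+m}v,\qquad \tau=1-2\sigma,\qquad \nu=m-\sigma .
\end{gather*}
The complement is connected, so its valency $v-k-1$ exceeds its eigenvalue $m-1$. Hence $0<\sigma<1$.

The matrix $M=A+mI-\sigma J$ is $P$ times the orthogonal projection onto the $r$-eigenspace of $A$. It is therefore the Gram matrix of $v$ vectors spanning $\R^g$, which we identify with the vertices. Thus
$$
\ip xy=\begin{cases}\nu,& x=y,\\ 1-\sigma,& x\sim y,\\ -\sigma,&\text{otherwise,}\end{cases}
\qquad\quad \sum_{x\in V}x=0,\qquad \sum_{x\in V}xx^{T}=P\cdot\mathrm{Id}.
$$
These vectors are distinct, because $\nu>1-\sigma$. The matrix $H$ with entries $\ip xy^2$ is
\begin{equation}\label{H}
H=RI+\tau M+\sigma(1-\sigma)J .
\end{equation}
The trace of $M$ and the row sums of $H$ give
\begin{equation}\label{two}
\nu v=gP,\qquad \nu P=R+\sigma(1-\sigma)v .
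\end{equation}
So $H$ has the eigenvalue $\nu P$ on the all-ones vector, the eigenvalue $R$ on the $(-m)$-eigenspace of $A$, and the eigenvalue
$$
c=R+\tau P
$$
on the $r$-eigenspace. The number $c$ is a positive multiple of the Krein parameter mentioned in the introduction.

Let $\mathcal S$ be the space of real symmetric $g\times g$ matrices with the trace inner product. Define $\Phi\colon\mathcal S\to\R^V$ by $(\Phi Q)(x)=\ip{Qx}x$. Then $\Phi\Phi^*=H$. Hence $c\ge0$, and the rank of $H$ is at most $g(g+1)/2$. This is the usual proof of the two absolute bounds: if $c>0$ we get~\eqref{abs}, and if $c=0$ we get $v-g\le g(g+1)/2$.

Up to a scalar, the Norton algebra of the eigenspace~\cite{CGS2} is $\R^g$ with the product
$$
u*w=\sum_{x\in V}\ip ux\ip wx\,x .
$$
The trilinear form $\ip{u_1*u_2}{u_3}$ is symmetric, so each operator $L_u\colon w\mapsto u*w$ is self-adjoint. If $e_1,\dots,e_g$ is an orthonormal basis, then $\sum x=0$ and~\eqref{H} yield
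\begin{equation}\label{norton}
\sum_{i}e_i*e_i=0,\qquad \tr L_u=0,\qquad x*x=cx\quad(x\in V).
\end{equation}
The fourth moments of $V$ form the symmetric tensor
$$
t(u_1,u_2,u_3,u_4)=\sum_{x\in V}\ip{u_1}x\ip{u_2}x\ip{u_3}x\ip{u_4}x .
$$

\begin{lemma}\label{moment}
Suppose that $c>0$. Let $\delta=g(g+1)/2-v$ and $\gamma=\sigma(1-\sigma)P/\nu$, and let $Q_1,\dots,Q_\delta$ be an orthonormal basis of $\ker\Phi$. Then
\begin{equation}\label{t}
\begin{split}
t(u_1,u_2,u_3,u_4)={}&\frac R2\bigl(\ip{u_1}{u_3}\ip{u_2}{u_4}+\ip{u_1}{u_4}\ip{u_2}{u_3}\bigr)
+\gamma\ip{u_1}{u_2}\ip{u_3}{u_4}\\
&+\frac\tau c\ip{u_1*u_2}{u_3*u_4}
-R\sum_{i=1}^\delta\ip{Q_iu_1}{u_2}\ip{Q_iu_3}{u_4}.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The matrix $H$ is invertible, so $\Phi$ is surjective and $\dim\ker\Phi=\delta$. Comparing eigenvalues on the three eigenspaces of $A$, we find that
$$
RH^{-1}=I-\frac\tau cM-\frac{\sigma(1-\sigma)}{\nu P}J .
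$$
Let $\Pi$ be the orthogonal projection onto $\ker\Phi$. Then $\mathrm{Id}-\Pi=\Phi^*H^{-1}\Phi$, and therefore
$$
\Phi^*\Phi=R\,\mathrm{Id}+\frac{\sigma(1-\sigma)}{\nu P}\Phi^*J\Phi+\frac\tau c\Phi^*M\Phi-R\,\Pi .
$$
Regard both sides as bilinear forms on $\mathcal S$, and evaluate them at $\frac12(u_1u_2^T+u_2u_1^T)$ and $\frac12(u_3u_4^T+u_4u_3^T)$. The first of these matrices is sent by $\Phi$ to the function $x\mapsto\ip{u_1}x\ip{u_2}x$, whose values add up to $P\ip{u_1}{u_2}$, and similarly for the second. This gives~\eqref{t} term by term.
\end{proof}

\section{Vanishing Krein parameter}

When $c=0$, all parameters are functions of $r$ and $m$, as was shown in~\cite{CGS1}. We use the integrality of $g$ to see that few of these graphs come close to the absolute bound.

\begin{proposition}\label{smith}
Suppose that $c=0$ and $v\ge g(g-1)/2$. Then either $\Gamma$ has parameters $(16,10,6,6)$, or
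$$
P=aR,\qquad \sigma=\frac12+\frac1{2a},\qquad g=a^2-3,\qquad v=\frac{g(g+3)}2 .
$$
\end{proposition}

\begin{proof}
Put $\xi=P/R$. The condition $c=0$ means that $\sigma=(\xi+1)/(2\xi)$. Hence $\xi>1$ and $\nu=(a\xi-1)/(2\xi)$. Solving~\eqref{two} and using $4R=a^2-1$, we get
$$
g=\frac{(a\xi-1)(a\xi-3)}{\xi^2-1},\qquad \frac{2v}g=\frac{(a^2-1)\xi^2}{a\xi-1}.
$$
It follows that
\begin{align}
g+3-\frac{2v}g&=\frac{\xi(a-\xi)\bigl((a-1)\xi-2\bigr)\bigl((a+1)\xi-2\bigr)}{(\xi^2-1)(a\xi-1)},\label{s1}\\
g-(a^2-4)&=\frac{(2\xi-a)^2-1}{\xi^2-1}.\label{s2}
\end{align}
Since $a\ge3$, the absolute bound and~\eqref{s1} give $\xi\le a$. If $\xi=a$, we obtain the second alternative. If $m<\xi<a$, then $1<2\xi-a<\xi$. So the right side of~\eqref{s2} lies strictly between $0$ and $1$, which is impossible.

Now let $\xi\le m$, and suppose first that $m\ge3$. The function $\xi^2/(a\xi-1)$ increases for $\xi>1$, so
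$$
\frac{2v}g\le\frac{4m^3}{2m+1}<2m^2\le a^2-5 .
$$
On the other hand, $(2\xi-a)^2+\xi^2\ge a^2/5>2$. Thus the right side of~\eqref{s2} exceeds $-1$, and $g\ge a^2-4$. Hence $2v/g<g-1$, contrary to the assumption.

If $m=2$, then $P\in\{3,4\}$. The value $P=3$ gives $g=21/5$, and $P=4$ gives the parameters $(16,10,6,6)$.
\end{proof}

\section{Structure of the algebra}

The goal of this section is the following statement.

\begin{proposition}\label{design}
Suppose that $c>0$, $\tau\ne0$ and $v=g(g+1)/2$, and put $n=g+1$. Then there is a number $b\le n/2$, and there are distinct $b$-subsets $B_x$, $x\in V$, of an $n$-set, with the following properties.
\begin{itemize}
\item[(i)] $\ip xy=\beta\,(|B_x\cap B_y|-b^2/n)$ for all $x,y\in V$, where $\beta>0$ is a constant.
\item[(ii)] For each $j\le4$, all $j$-subsets lie in the same number of sets $B_x$.
\end{itemize}
\end{proposition}

The key point is that the left side of~\eqref{t} is symmetric in all four arguments, while the right side is not visibly so.

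\begin{lemma}\label{assoc}
Under the assumptions of Proposition~\ref{design}, there is $\kappa>0$ such that
$$
F(u_1,u_2,u_3,u_4)=\ip{u_1*u_2}{u_3*u_4}+\kappa\ip{u_1}{u_2}\ip{u_3}{u_4}
$$
is a symmetric function of its four arguments.
\end{lemma}

\begin{proof}
Put $\kappa=(\gamma-R/2)c/\tau$. As $\delta=0$, formula~\eqref{t} says that $t-(\tau/c)F$ is equal to
$$
\frac R2\bigl(\ip{u_1}{u_2}\ip{u_3}{u_4}+\ip{u_1}{u_3}\ip{u_2}{u_4}+\ip{u_1}{u_4}\ip{u_2}{u_3}\bigr).
$$
Both this expression and $t$ are symmetric, and $\tau\ne0$. Hence $F$ is symmetric.

Fix $x\in V$ and sum the equality $F(e_i,e_i,x,x)=F(e_i,x,e_i,x)$ over an orthonormal basis. By~\eqref{norton} we get $\kappa g\nu=\tr L_x^2+\kappa\nu$. Since $c$ is an eigenvalue of $L_x$, it follows that $\kappa(g-1)\nu\ge c^2>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{design}]
Make $\mathcal A=\R\cdot1\oplus\R^g$ into a commutative algebra with unit $1$ by setting
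$$
uw=\kappa\ip uw\,1+u*w\qquad(u,w\in\R^g).
$$
For $u_1,u_2,u_3\in\R^g$, the coefficient of $1$ in $(u_1u_2)u_3$ is $\kappa\ip{u_1*u_2}{u_3}$. The component of $(u_1u_2)u_3$ in $\R^g$ has inner product $F(u_1,u_2,u_3,u_4)$ with $u_4$. Both expressions are symmetric in $u_1,u_2,u_3$, so $\mathcal A$ is associative.

Let $\varepsilon(\alpha)$ be the coefficient of $1$ in $\alpha\in\mathcal A$. The form $\varepsilon(\alpha\alpha')$ is positive definite, because $\kappa>0$. The multiplication operators of $\mathcal A$ commute and are self-adjoint for this form. Diagonalizing them simultaneously, we embed $\mathcal A$ into the algebra $\R^n$ with the coordinatewise product. The dimensions agree, so we may identify $\mathcal A$ with $\R^n$.

By~\eqref{norton}, multiplication by $u\in\R^g$ has trace zero on $\mathcal A$. Therefore $\varepsilon$ is the average of the coordinates, $\R^g$ is the hyperplane of vectors with coordinate sum zero, and
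\begin{equation}\label{ip}
\ip uw=\frac1{\kappa n}\sum_{i=1}^nu_iw_i .
\end{equation}
Again by~\eqref{norton}, every vertex satisfies $x^2=cx+\kappa\nu\,1$ in $\mathcal A$. So each coordinate of each vertex is one of the two roots of the polynomial $X^2-cX-\kappa\nu$. The coordinates of $x$ add up to zero, and hence the number of occurrences of either root does not depend on $x$. Choose a root that occurs $b\le n/2$ times, and let $B_x$ be the set of its positions in $x$. Then
\begin{equation}\label{block}
x=\alpha_0\Bigl(\one_{B_x}-\frac bn\one\Bigr)
\end{equation}
with a constant $\alpha_0\neq0$. Together with~\eqref{ip}, this proves (i).

Every permutation of the coordinates is an automorphism of $\mathcal A$ preserving $\varepsilon$. It therefore preserves $\R^g$, the inner product and the product $*$. The moment tensors $\sum_xx^{\otimes j}$ of orders $j=1,2,3,4$ correspond to the forms $0$, $P\ip{u_1}{u_2}$, $\ip{u_1*u_2}{u_3}$ and $t$. By~\eqref{t} with $\delta=0$, all four are invariant under the permutations. By~\eqref{block}, so are the tensors $\sum_x\one_{B_x}^{\otimes j}$ for $j\le4$. This proves (ii).
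\end{proof}

\section{Commuting projections}

In this section $n\ge2$, and $\Gamma$ has the parameters~\eqref{sub}. Thus $\mu=n^2$ and $k=n^2(n+2)$. The nontrivial eigenvalues are $n$ and $-n(n+1)$, and we now write $g=n^3+3n^2+n-1$ for the multiplicity of the negative one.

\begin{proposition}\label{cocl}
There are cocliques $K_1,\dots,K_{g+1}$ of size $g$ in $\Gamma$ such that
\begin{itemize}
\item[(i)] each vertex outside $K_i$ has $n(n+1)$ neighbors in $K_i$;
\item[(ii)] each vertex lies in $n(n+1)$ of the cocliques, and each pair of nonadjacent vertices lies in $n$ of them;
\item[(iii)] $|K_i\cap K_l|=n^2+n-1$ for $i\ne l$.
\end{itemize}
\end{proposition}

The matrix $G=nI+J-A$ has a positive eigenvalue on the all-ones vector, and the eigenvalues $0$ and $n(n+2)$ on its orthogonal complement. So we may identify the vertices with vectors spanning $\R^{g+1}$ whose Gram matrix is $G$. The inner product is $n+1$ for equal, $0$ for adjacent, and $1$ for nonadjacent vertices. Let $j$ be the multiple of $\sum_xx$ with $\ip jx=n+1$ for all $x\in V$. Write $N(x)$ for the set of neighbors of $x$. The identity $AG=n(n+1)\bigl((n+1)J-G\bigr)$ means that
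\begin{equation}\label{nsum}
\sum_{y\in N(x)}y=n(n+1)(j-x).
\end{equation}
Taking the inner product with $j$, we get $\ip jj=n^2+3n+1$.

Let $\Pi_x$ be the orthogonal projection onto the span $W_x$ of $N(x)$. As $N(x)$ is a coclique, its Gram matrix is $nI+J$. Note also that $x\perp W_x$.

\begin{lemma}\label{comm}
The projections $\Pi_x$, $x\in V$, commute.
\end{lemma}

\begin{proof}
For $x\ne y$ put
$$
U=N(x)\setminus(N(y)\cup\{y\}),\qquad U'=N(y)\setminus(N(x)\cup\{x\}),
$$
and let $Z$ be the $U\times U'$ submatrix of $A$. It is a $p\times p$ matrix with all row and column sums equal to $d$. Here $(p,d)=(k-1,\mu-1)$ if $x\sim y$, and $(p,d)=(k-\mu,\mu)$ otherwise. Let $\theta_1,\dots,\theta_{p-1}$ be the singular values of $Z$ on the vectors with coordinate sum zero. Interlacing for the bipartite graph induced on $U\cup U'$ gives $\theta_i\le n$. We first show that every $\theta_i$ is $0$ or $n$.

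Let $h(x,y)$ be the number of $4$-cycles in this bipartite graph. Then
$$
\tr ZZ^T=pd,\qquad \tr(ZZ^T)^2=pd(2d-1)+4h(x,y).
$$
Hence the nonnegative number $\Delta(x,y)=\sum_i\theta_i^2(n^2-\theta_i^2)$ is given by
$$
\Delta(x,y)=pd(\mu+1-2d)+d^2(d^2-\mu)-4h(x,y).
$$
There are $vk(k-1)(\mu-1)$ ordered $4$-cycles $(u_1,w_1,u_2,w_2)$ in $\Gamma$. Since $\Gamma$ has no triangles, such a cycle satisfies $u_1,u_2\in U$ and $w_1,w_2\in U'$ exactly when $x$ is one of the $\mu-2$ further common neighbors of $u_1,u_2$, and $y$ is one of the $\mu-2$ further common neighbors of $w_1,w_2$. So, summing over ordered pairs,
$$
\sum_{x\ne y}4h(x,y)=vk(k-1)(\mu-1)(\mu-2)^2 .
$$
There are $vk$ ordered pairs of adjacent vertices and $vk(k-1)/\mu$ ordered pairs of nonadjacent vertices. Using $k-\mu=\mu(n+1)$, we obtain
\begin{align*}
\frac{\sum_{x\ne y}\Delta(x,y)}{vk(\mu-1)}
&=(k-1)\bigl(3-\mu+\mu(\mu-n-1)-(\mu-2)^2\bigr)+(\mu-1)(\mu^2-3\mu+1)\\
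&=(2n^2-1+n^3)(2n^2-1-n^3)+(n^2-1)(n^4-3n^2+1)=0 .
\end{align*}
Thus every $\Delta(x,y)$ vanishes, and every $\theta_i$ is $0$ or $n$.

For $S\subset V$, let $D_S$ be the space of linear combinations of vectors from $S$ with coefficient sum zero. Put $C=N(x)\cap N(y)$. If $x\sim y$, let $T_x=\operatorname{span}(y,j-x)$ and $T_y=\operatorname{span}(x,j-y)$. Otherwise let $z=\sum_{u\in C}u$, $T_x=\operatorname{span}(z,j-x)$ and $T_y=\operatorname{span}(z,j-y)$. By~\eqref{nsum},
$$
W_x=D_U\oplus D_C\oplus T_x,\qquad W_y=D_{U'}\oplus D_C\oplus T_y .
$$
Since $Z$ has constant row and column sums, the three spaces $D_U+D_{U'}$, $D_C$ and $T_x+T_y$ are pairwise orthogonal. It suffices to check that $\Pi_x$ and $\Pi_y$ commute on each of them.

On $D_C$ both are the identity. The cosines of the principal angles between $D_U$ and $D_{U'}$ are the numbers $\theta_i/n\in\{0,1\}$, so the projections commute on $D_U+D_{U'}$. If $x\sim y$, then $x$, $y$ and $w=j-x-y$ are pairwise orthogonal, while $T_x=\operatorname{span}(y,w)$ and $T_y=\operatorname{span}(x,w)$. If $x\not\sim y$, then
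\begin{gather*}
\ip{j-x}{j-y}=n(n+1),\qquad \ip zz=n^3(n+1),\\
\ip{j-x}z=\ip{j-y}z=n^2(n+1),
\end{gather*}
so the components of $j-x$ and $j-y$ orthogonal to $z$ are orthogonal to each other. In both cases the projections commute on $T_x+T_y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cocl}]
By Lemma~\ref{comm}, there is an orthonormal basis $e_1,\dots,e_{g+1}$ of common eigenvectors of all $\Pi_x$. Put $K_i=\{x\in V:\Pi_xe_i=0\}$ and $\varphi_i=\ip{e_i}j$.

If $x\notin K_i$, then $e_i\in W_x$, and so $\ip{e_i}x=0$. If $x\in K_i$, then $e_i$ is orthogonal to $N(x)$, and~\eqref{nsum} gives $\ip{e_i}x=\varphi_i$. The vertices span the space, so $K_i\ne\emptyset$ and $\varphi_i\ne0$. We choose the sign of $e_i$ so that $\varphi_i>0$. The neighbors of a vertex of $K_i$ are orthogonal to $e_i$, and hence $K_i$ is a coclique. For $x\notin K_i$, the inner product of~\eqref{nsum} with $e_i$ gives (i). Counting the edges that leave $K_i$, we get $k|K_i|=n(n+1)(v-|K_i|)$, that is, $|K_i|=g$.

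Take $x\notin K_i$, and let $f$ be the vector of inner products of $e_i$ with the elements of $N(x)$. It has $n(n+1)$ entries equal to $\varphi_i$, and its other entries are zero. Since $e_i\in W_x$ and $n+k=n(n+1)^2$,
$$
1=f^T(nI+J)^{-1}f=\frac{\varphi_i^2}n\Bigl(n(n+1)-\frac{n^2(n+1)^2}{n+k}\Bigr)=n\varphi_i^2 .
$$
So $\varphi_i=n^{-1/2}$ for all $i$, and the number of cocliques containing both $x$ and $y$ is $n\ip xy$. This proves (ii).

Finally, the operator $T=\sum_xxx^T$ has the same nonzero eigenvalues as $G$. It is the sum of $n(n+2)\,\mathrm{Id}$ and a multiple of $jj^T$. As $|K_i\cap K_l|=n\ip{Te_i}{e_l}$ and all $\varphi_i$ are equal, we get $|K_i\cap K_l|=|K_i|-n^2(n+2)=n^2+n-1$ for $i\ne l$.
\end{proof}

\section{Proof of main results}

We use the following theorem of Ito, Enomoto, Noda and Bremner~\cite{Ito,EIN,Bre}: \emph{a $4$-design on $n$ points with $\binom n2$ distinct blocks of size $b$, where $4\le b\le n-4$, is the Witt design $S(4,7,23)$ or its complement.} The Witt design is unique, as is the strongly regular graph with parameters $(16,10,6,6)$; see~\cite{BvM}.

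\begin{proof}[Proof of Theorem~\ref{main}]
If the eigenvalues are not integers, then $v=2g+1$ and $v\equiv1\pmod4$. The assumption forces $v=5$, so $\Gamma$ is the pentagon, which arises from the six diagonals of the icosahedron. Otherwise, passing to the complement if necessary, we may assume that $g$ is the multiplicity of $r$. We use the notation of Section~2.

Let $c=0$. By Proposition~\ref{smith}, either (iii) holds, or $\sigma=\frac12+\frac1{2a}$, $g=a^2-3$ and $v=g(g+3)/2$. In the latter case, the vectors $(x,(2a)^{-1/2})$, $x\in V$, and $(0,(a/2)^{1/2})$ in $\R^{g+1}$ have squared length $a/2$ and mutual inner products $\pm\frac12$. They span $v+1=(g+1)(g+2)/2$ equiangular lines, and (iv) holds.

Let $c>0$, so that $v=g(g+1)/2$ by~\eqref{abs}. If $\tau=0$, then distinct vertices have inner product $\pm\frac12$, and they span $v$ equiangular lines in $\R^g$. Eliminating $P$ from~\eqref{two} gives $(g-1)(g+2-a^2)=0$, so (iv) holds again.

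If $\tau\ne0$, then Proposition~\ref{design} gives $\binom n2$ distinct blocks $B_x$ of size $b\le n/2$, where $n=g+1$. They have two intersection numbers, and adjacency corresponds to the larger one. If $b\le4$, then every $b$-subset is a block by property (ii) of that proposition. So $\binom nb=\binom n2$, whence $b=2$ and $\Gamma=T(n)$. If $b>4$, then the blocks form the Witt design by the theorem quoted above.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In (a) the multiplicities are $230$ and $g=22$. Thus $v=g(g+1)/2$, and $g+2$ is not a square. Neither $T(23)$ nor its complement has valency $112$, so the graph is the complement of the one in Theorem~\ref{main}(ii).

In (b) the nontrivial eigenvalues are $r=(2m-1)(R-1)$ and $-m$. We have $k+m=(2R-1)(2m^2-m-2)$, and~\eqref{two} shows that $r$ has multiplicity $g=4R-2$. Thus $v=g(g+1)/2$ and $g>22$, while $g+2=(2m-1)^2-1$ is not a square. Finally, $T(g+1)$ has the nontrivial eigenvalue $-2$ and its complement has the nontrivial eigenvalue $1$, whereas $r>m\ge4$. So no case of Theorem~\ref{main} applies.
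\end{proof}

The next proof restricts the eigenvalues of a local graph by means of a quadratic polynomial. In this it resembles the use of the Terwilliger polynomial for $Q$-polynomial distance-regular graphs~\cite{GK}.

\begin{proof}[Proof of Theorem~\ref{div}]
By~\eqref{two}, the two numbers in the statement are $\frac12R(R\nu-\sigma P)v$ and $\tau v$. So we have to show that $\frac12R(R\nu-\sigma P)$ is an integer multiple of $\tau$. If $c=0$, this follows from Proposition~\ref{smith}: the quotient equals $1$ for the Clebsch graph and $mR^2/2$ in the other case.

Let $c>0$, so that $\delta\le g-2$. Fix a vertex $x$. By~\eqref{norton}, the space $x^\perp$ is invariant under $L_x$. For $u,u'\in x^\perp$, formula~\eqref{H} gives
$$
t(x,u,x,u')=\tau\ip{L_xu}{u'}+\sigma(1-\sigma)P\ip u{u'} .
$$
Compare this with~\eqref{t}, and note that $Q_ix\perp x$. We obtain the following equality of operators on $x^\perp$:
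$$
\frac\tau cL_x^2-\tau L_x+\Bigl(\frac{R\nu}2-\sigma(1-\sigma)P\Bigr)\mathrm{Id}
=R\sum_{i=1}^\delta(Q_ix)(Q_ix)^T .
$$
The right side has rank at most $\delta<\dim x^\perp$. Hence $L_x$ has an eigenvector $u\in x^\perp$ whose eigenvalue $\zeta$ satisfies
$$
\tau\zeta(\zeta-c)+c\Bigl(\frac{R\nu}2-\sigma(1-\sigma)P\Bigr)=0 .
$$
Substituting $\eta=\zeta+\sigma P$ and $c=R+\tau P$, we rewrite this as
\begin{equation}\label{eta}
\frac R2(R\nu-\sigma P)=\tau\Bigl(\eta(P+R-\eta)-\frac R2\,mP\Bigr).
\end{equation}

We claim that $\eta$ is an algebraic integer. Indeed,
$$
L_x=\sum_{y\sim x}yy^T+m\,xx^T-\sigma P\cdot\mathrm{Id},
$$
so $\sum_{y\sim x}\ip uy\,y=\eta u$. Put $f(y)=\ip uy$ for $y\sim x$. Then $\sum_{y\sim x}f(y)=r\ip ux=0$. Taking inner products with the neighbors of $x$, we get $(A_x+mI)f=\eta f$, where $A_x$ is the adjacency matrix of the graph induced on these neighbors. Thus either $\eta$ is an eigenvalue of an integer matrix, or $f=0$ and $\eta=0$.

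If $\tau=0$, then the left side of~\eqref{eta} is zero, as required. Otherwise the factor after $\tau$ in~\eqref{eta} is rational. It is also an algebraic integer, because $R$ is even, and so it is an integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{krein}]
It remains to apply the classical extension of the block graph of a design. Take the cocliques from Proposition~\ref{cocl}, and add to $\Gamma$ new vertices $\infty,p_1,\dots,p_{g+1}$. Join each $p_i$ to $\infty$ and to all vertices of $K_i$. The resulting graph has $(n^2+3n)^2$ vertices, is regular of valency $g+1=n(n^2+3n+1)$, and has no triangles.

Every pair of nonadjacent vertices has $n(n+1)$ common neighbors. For $p_i$ and a vertex of $V\setminus K_i$, this is part (i) of Proposition~\ref{cocl}. For $\infty$ and a vertex of $V$, it is part (ii). Two nonadjacent vertices of $V$ have $n^2+n$ common neighbors by part (ii), and two vertices $p_i,p_l$ have $1+(n^2+n-1)$ by part (iii). So the new graph is a Krein graph $\mathrm{Kr}(n)$, and $\Gamma$ is its second subconstituent with respect to $\infty$.
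\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{Ak} K.~Akiyama, Nonexistence of a strongly regular graph with parameters $(266,45,0,9)$: a certificate-free Lean proof, arXiv:2609.08319.

\bibitem{BBXYZ} Ei.~Bannai, Et.~Bannai, Z.~Xiang, W.-H.~Yu, Y.~Zhu, Classification of spherical $2$-distance $\{4,2,1\}$-designs by solving Diophantine equations, Taiwanese J. Math. 25 (2021).

\bibitem{BMV} E.~Bannai, A.~Munemasa, B.~Venkov, The nonexistence of certain tight spherical designs, Algebra i Analiz 16 (2004), 1--23.

\bibitem{BR} A.~V.~Bondarenko, D.~V.~Radchenko, On a family of strongly regular graphs with $\lambda=1$, J. Combin. Theory Ser. B 103 (2013), 521--531.

\bibitem{Bre} A.~Bremner, A Diophantine equation arising from tight $4$-designs, Osaka J. Math. 16 (1979), 353--356.

\bibitem{BvM} A.~E.~Brouwer, H.~Van Maldeghem, \emph{Strongly Regular Graphs}, Cambridge University Press, 2022.

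\bibitem{CGS1} P.~J.~Cameron, J.-M.~Goethals, J.~J.~Seidel, Strongly regular graphs having strongly regular subconstituents, J. Algebra 55 (1978), 257--280.

\bibitem{CGS2} P.~J.~Cameron, J.-M.~Goethals, J.~J.~Seidel, The Krein condition, spherical designs, Norton algebras and permutation groups, Indag. Math. 40 (1978), 196--206.

\bibitem{Chen} M.~Chen et al., Trudy Inst. Mat. Mekh. UrO RAN, \texttt{mathnet.ru/eng/timm2054}.

\bibitem{DGS} P.~Delsarte, J.-M.~Goethals, J.~J.~Seidel, Spherical codes and designs, Geom. Dedicata 6 (1977), 363--388.

\bibitem{EIN} H.~Enomoto, N.~Ito, R.~Noda, Tight $4$-designs, Osaka J. Math. 16 (1979), 39--43.

\bibitem{GK} A.~L.~Gavrilyuk, J.~H.~Koolen, The Terwilliger polynomial of a $Q$-polynomial distance-regular graph and its application to pseudo-partition graphs, Linear Algebra Appl. 466 (2015), 117--140.

\bibitem{GM} A.~L.~Gavrilyuk, A.~A.~Makhnev, On Krein graphs without triangles, Dokl. Math. 72 (2005), 591--594.

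\bibitem{Ito} N.~Ito, On tight $4$-designs, Osaka J. Math. 12 (1975), 493--522; corrections, ibid. 15 (1978).

\bibitem{LY} Z.-Q.~Liao, W.-H.~Yu, Nonexistence of strongly regular graphs via multipoint spherical semidefinite bounds, arXiv:2609.37901.

\bibitem{N} A.~Neumaier, New inequalities for the parameters of an association scheme, in: \emph{Combinatorics and Graph Theory}, Lecture Notes in Math. 885, Springer, 1981, 365--367.

\bibitem{Xu} Z.~Xu, Arithmetic nonexistence conditions for tight spherical $5$-designs, arXiv:2609.36725.

\end{thebibliography}

\end{document}
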